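\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
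\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Integral Hasse failures for affine quadric surfaces]{Integral Hasse Failures for Affine Quadric Surfaces over Number Fields: Lower Order Terms and Uniformity}
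\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the surfaces $ax^2+by^2+cz^2=n$ of height at most $B$ over a number field which have integral points locally but not globally. For fixed $n$ we obtain a complete asymptotic expansion in powers of $(\log B)^{1/4}$, whose second term comes from a thin subfamily. We also prove an upper bound of the correct order which is uniform in $n$, and an asymptotic formula when $n$ varies, with no restriction on its size relative to $B$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with ring of integers $\OO$, and let $\X$ be an affine scheme of finite type over $\OO$. An integral point of $\X$ gives an element of
\[
\X(\A)=\prod_v\X(\OO_v),
\]
where $v$ runs over the places of $k$ and $\OO_v=k_v$ for archimedean $v$. If $\X(\A)\neq\emptyset$ and yet $\X(\OO)=\emptyset$, then $\X$ is a failure of the integral Hasse principle. We are concerned with the surfaces
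\begin{equation}\label{X}
\X:\quad ax^2+by^2+cz^2=n,\qquad a,b,c,n\in\OO\setminus\{0\},
\end{equation}
for which the quadratic form is \emph{indefinite}, that is, isotropic at some archimedean place. Failures occur among them; one example over $\ZZ$ is
\[
17x^2+19y^2-19\cdot17^2z^2=1.
\]
Colliot-Th\'el\`ene and Xu \cite{CTX09} proved that all such failures are due to the integral Brauer--Manin obstruction. Our aim is to count them.

We write $|\cdot|$ for the absolute norm of an ideal or an element. Multiplying a coefficient of \eqref{X} by the square of a unit does not change the surface, so coefficients are always counted modulo $\OO^{\times2}$. Let
\[
N_{\Br}(B;n)=\#\left\{(a,b,c)\text{ indefinite}\ :\ |a|,|b|,|c|\le B,\ \X(\A)\ne\emptyset,\ \X(\OO)=\emptyset\right\}.
\]
For $k=\QQ$ this quantity was introduced by Mitankin \cite[Thm~1.2, Cor.~1.4]{Mit17}, who showed that
\[
B^{\frac32}(\log B)^{-\frac12}\ll_n N_{\Br}(B;n)\ll_n B^{\frac32}(\log B)^3.
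\]
Santens \cite[Thm~1.1]{San22} replaced the two exponents of $\log B$ by $\frac12$ and $\frac32$. Asymptotic formulae for the frequency of the Brauer--Manin obstruction are known in some other families, among them Ch\^atelet surfaces \cite{BB14}, diagonal quartic surfaces \cite{San23} and, for integral points, the surfaces $x^4+y^4-w^2=m^2$ \cite{AH26}.

Our first result determines $N_{\Br}(B;n)$ over every number field, saving an arbitrary power of $\log B$. Let $\fn_0$ be the product of the prime ideals which divide $n$ to an odd power. We call $\X$ \emph{special} if one of $an$, $bn$, $cn$, $-ab$, $-ac$, $-bc$ is a square in $k$.

\begin{theorem}\label{Th1}
For every non-zero $n\in\OO$ there are real numbers $c_j=c_j(k,n)$, with $c_0>0$ and $c_1>0$, such that for all $J\ge1$, $\ve>0$ and $B\ge3$ we have
\[
N_{\Br}(B;n)=B^{\frac32}\sum_{0\le j<J}c_j(\log B)^{\frac{3-j}4}
+O_{k,J,\ve}\left(\frac{|n|^\ve}{|\fn_0|^{1/2}}B^{\frac32}(\log B)^{\frac{3-J}4}\right).
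\]
The special surfaces contribute $c_1B^{\frac32}(\log B)^{\frac12}+O_{k,n}\big(B^{\frac32}(\log B)^{\frac14}\big)$ to $N_{\Br}(B;n)$.
\end{theorem}

The lower bounds in \cite{Mit17} and \cite{San22} both come from families of special surfaces, so they see at most the second term of this expansion. A formula for $c_0$ is given in Remark~\ref{constant}. The error term above is useful when $|n|$ is bounded by a power of $\log B$. The next two results place no restriction on the size of $n$.

\begin{theorem}\label{Th2}
For all non-zero $n\in\OO$, all $\ve>0$ and all $B\ge3$ we have
\[
N_{\Br}(B;n)\ll_{k,\ve}|\fn_0|^{-\frac12+\ve}B^{\frac32}(\log B)^{\frac34}.
\]
\end{theorem}

For $r>0$ put
\[
W(r)=\int(1-t_{01}-t_{02}-t_{03})^{-\frac12}\prod_{0\le i<j\le3}t_{ij}^{-\frac34}\,dt_{ij},
\]
where the integral is over $t_{ij}=t_{ji}>0$ with $t_{01}+t_{02}+t_{03}<1$ and $\sum_{j\ne i}t_{ij}\le r$ for $i=1,2,3$.

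\begin{theorem}\label{Th3}
There is a constant $c(k)>0$ such that, as $\min\{B,N\}\to\infty$,
\[
\sum_{0<|n|\le N}N_{\Br}(B;n)\sim c(k)B^{\frac32}N^{\frac12}(\log N)\,W\!\left(\frac{\log B}{\log N}\right).
\]
Here $W(r)\asymp\min\{r^{3/2},r^{3/4}\}$. In particular, the number of indefinite surfaces \eqref{X} with $|a|,|b|,|c|,|n|\le B$ which fail the integral Hasse principle is asymptotic to $c(k)W(1)B^2\log B$.
\end{theorem}

Since $\sum_{|n|\le N}|\fn_0|^{-1/2-\eta}\ll_\eta N^{1/2}$ for $\eta>0$, the case $N=B$ shows that the exponent $-\frac12$ in Theorem~\ref{Th2} cannot be lowered. Our implied constants are ineffective, because we use Siegel's theorem.

The main difficulty, pointed out in \cite{Mit17}, is that the Brauer groups in this family have no uniform generator \cite{Uem16}. We therefore do not evaluate the obstruction. We compute how it changes when two coefficients are multiplied by a norm from $k(\sqrt{-abcn})$. The resulting formula is a form of R\'edei's reciprocity law, and as in \cite{Ste22} it rests on the product formula for Hilbert symbols. Our treatment of the character sums follows the method of linked variables of Heath-Brown \cite{HB93} and Fouvry--Kl\"uners \cite{FK07}; see also \cite{FI10} and \cite{LRS22} for conics. We use it to describe all singularities of a multiple Dirichlet series on the boundary of its region of convergence.

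The paper is organised as follows. In \S\ref{IBM} we study the obstruction and prove the reciprocity formula. Section~\ref{CS} contains two analytic lemmas, which are applied to the Dirichlet series in \S\ref{DS}. The three theorems are deduced in \S\S\ref{P1}--\ref{P3}. All implied constants may depend on $k$, on $\ve$ and on the arbitrary exponent $A$.

\section{The integral Brauer--Manin obstruction}\label{IBM}

We write $\ba=(a_0,a_1,a_2,a_3)=(-n,a,b,c)$, and in this section we allow any $a_i\in k^\times$. Put
\[
f(x)=a_1x_1^2+a_2x_2^2+a_3x_3^2=\langle x,x\rangle,\qquad d=a_0a_1a_2a_3,\qquad D_v=(-a_2a_3,-a_1a_2)_v,
\]
where $(\cdot,\cdot)_v$ is the Hilbert symbol. Let $X$ be the $k$-variety $f=n$ and let $\X(\OO_v)=X(k_v)\cap\OO_v^3$. We have $D_v=1$ exactly when $f$ is isotropic over $k_v$. This implies $X(k_v)\ne\emptyset$, and the converse holds if $d\in k_v^{\times2}$.

Given $x,y\in X(k_v)$, Witt's theorem provides $g\in\SO(f)(k_v)$ with $gx=y$. We set
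\[
[x,y]_v=(\sn(g),d)_v,
\]
where $\sn$ is the spinor norm. This does not depend on $g$, since the plane $x^\perp$ is similar to the norm form of $k_v[\sqrt d]$. The symbol is preserved by similitudes and satisfies $[x,y]_v[y,z]_v=[x,z]_v$. Using the reflections in $x$ and $x+y$ we get
\begin{equation}\label{explicit}
[x,y]_v=\big(2n(n+\langle x,y\rangle),d\big)_v\qquad\text{if }f(x+y)\ne0.
\end{equation}
Thus for $P\in X(k)$ the functions $[P,\cdot]_v$ are the local evaluations of the generator of $\Br X/\Br k$ attached in \cite[\S5.8]{CTX09} to the tangent plane at $-P$. By \cite[\S5.6 and Thm~6.3]{CTX09}, if $\ba$ is integral and $f$ is indefinite, then $\X(\OO)\ne\emptyset$ if and only if some $(x_v)\in\X(\A)$ satisfies $\prod_v[P,x_v]_v=1$.

We call $\ba$ \emph{rigid at $v$} if $\X(\OO_v)\neq\emptyset$ and $[x,y]_v=1$ for all $x,y\in\X(\OO_v)$. Hence $\X$ is a failure precisely when $\ba$ is rigid at every place and the product above equals $-1$. This forces $d\notin k^{\times2}$.

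The next lemma contains \cite[Prop.~2.2]{Mit17}. General local criteria of this kind go back to Schulze-Pillot \cite{SP80}.

\begin{lemma}\label{local}
Let $v$ be a non-dyadic prime and $\nu_i=v(a_i)$. In \emph{(ii)} and \emph{(iii)} assume that all $\nu_i\ge0$.
\begin{enumerate}
\item[(i)] If all $\nu_i$ are even, then $X_v^\circ=\{x\in X(k_v):v(a_ix_i^2)\ge\nu_0\text{ for }i=1,2,3\}$ is non-empty, and $[x,y]_v=1$ for all $x,y\in X_v^\circ$.
\item[(ii)] If $\ba$ is rigid at $v$ and $\nu_1+\nu_2+\nu_3\le2$, then $v(d)$ is even. If moreover exactly two of $\nu_0,\dots,\nu_3$ are odd, then $d\in k_v^{\times2}$ and $D_v=1$.
\item[(iii)] If $\nu_0+\dots+\nu_3\in\{0,2\}$, then $\ba$ is rigid at $v$ in exactly the following cases: $\nu_0=0$ and all $\nu_i$ are even; two of the $\nu_i$ equal $1$, $d\in k_v^{\times2}$ and $D_v=1$; $\nu_0=2$ and $d\in k_v^{\times2}$.
\end{enumerate}
\end{lemma}

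\begin{proof}
Recall that a unimodular binary form over $\OO_v$ represents every unit.

(i) After rescaling, all $a_i$ are units and $X_v^\circ=\X(\OO_v)\ne\emptyset$. As $f(x+y)+f(x-y)=4n$, \eqref{explicit} gives $[x,y]_v=1$ or $[x,-y]_v=1$. Also $[-y,y]_v=1$, as one sees by reflecting in $y$ and in a vector $z\perp y$ with $f(z)$ a unit.

(ii) Rigidity implies $(\sn(g),d)_v=1$ for each rotation $g$ preserving $\OO_v^3$. Two of $\nu_1,\nu_2,\nu_3$ are equal, and products of two reflections in the corresponding plane realise every unit as such a spinor norm. So $v(d)$ is even. If exactly two $\nu_i$ are odd, then $v(a_ia_j)$ is odd for some $1\le i<j\le3$. Changing the signs of $x_i$ and $x_j$ has spinor norm $a_ia_j$. Hence $d$ is a square, and $D_v=1$ because $X(k_v)\neq\emptyset$.

(iii) If $\nu_0=0$ and all $\nu_i$ are even, then $\X(\OO_v)$ is a non-empty subset of $X_v^\circ$. If two $\nu_i$ equal $1$, the stated conditions are necessary by (ii). For the converse we may assume that these two are $\nu_0,\nu_1$ or $\nu_2,\nu_3$. Then $D_v=1$ says that $-a_2a_3$ is a square. So the unit $-a_0/a_1$ is a square and $\X(\OO_v)\ne\emptyset$, which suffices as $d$ is a square.

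Finally let $\nu_0=2$. Then $X_v^\circ\subseteq\X(\OO_v)$, so $\ba$ is rigid if $d$ is a square. Otherwise take $x=\varpi x'\in X_v^\circ$, with $\varpi$ a uniformiser, and by Hensel's lemma a primitive $y\in\X(\OO_v)$. The reduction of the plane $x'^\perp$ is anisotropic, so $\langle x',y\rangle$ is a unit. Now \eqref{explicit} gives $[x,y]_v=-1$.
\end{proof}

Let $K/k$ be a quadratic extension, and let $S$ be a finite set of places of $k$ containing the archimedean, dyadic and ramified ones. The words split and inert refer to $K/k$. Let
\[
\cP=\{g\in k^\times:g\in\OO_v^{\times2}\text{ for all }v\in S\},
\]
and define $\cP_K\subseteq K^\times$ in the same way using the places above $S$.

Let $\cY$ be the set of $\ba$ such that $k(\sqrt d)=K$, $\ba$ is rigid at all $v\in S$, $D_v=1$ for all $v\notin S$, and all $v(a_i)$ are even for inert $v\notin S$. For $\ba\in\cY$ there is a point $P\in X(k)$ by the Hasse--Minkowski theorem. We define
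\[
\sg(\ba)=\prod_{v\text{ not split}}[P,x_v]_v,
\]
where the $x_v$ are \emph{permitted points}: $x_v\in\X(\OO_v)$ for $v\in S$ and $x_v\in X_v^\circ$ for $v\notin S$. This is independent of the $x_v$, and by Witt's theorem and the product formula it is independent of $P$. Both $\cY$ and $\sg$ are invariant under permuting $a_1,a_2,a_3$, under multiplying all $a_i$ by one element of $\cP$, and under multiplying a single $a_i$ by an element of $\cP\cap k^{\times2}$.

\begin{proposition}\label{twist}
Let $\xi\in\cP_K$ be a unit at all inert primes and let $t=\Nm_{K/k}\xi$. If $\ba$ and $\ba'=(a_0,a_1,ta_2,ta_3)$ both lie in $\cY$, then
\[
\sg(\ba')=\sg(\ba)\prod_{v\text{ \emph{split}}}(\xi,-a_2a_3)_{w},
\]
where $w$ denotes either one of the two places of $K$ above $v$.
\end{proposition}

\begin{proof}
Put $e=-a_2a_3$ and let $E=k[\sqrt e]$ be the corresponding quadratic \'etale algebra. We have $(t,e)_v=1$ for $v\in S$ since $t\in\cP$, and for $v\notin S$ since $D_v(\ba)=D_v(\ba')$. So $t=\Nm_{E/k}\eta$ for infinitely many $\eta\in E$. We choose one with $(\Tr\eta)^2\ne4t$ and
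\[
\theta=\Tr_{K/k}\xi+\Tr_{E/k}\eta\ne0.
\]
Let $\sigma$ and $\sigma'$ be the involutions of $K\otimes_kE$ given by conjugation on $K$ and on $E$. The element $\mu=\xi+\eta$ satisfies
\begin{equation}\label{norms}
\mu\,\sigma(\mu)=\eta\theta,\qquad\mu\,\sigma'(\mu)=\xi\theta.
\end{equation}

We have $f=a_1x_1^2+a_2\Nm_{E/k}z$ with $z=x_2+x_3\sqrt e/a_2$. Multiplying $z$ by $\eta$ is therefore an isometry $\Phi$ from the form of $\ba'$ to that of $\ba$. Hence $\sg(\ba)\sg(\ba')$ is the product over non-split $v$ of $\epsilon_v=[x_v,\Phi x_v']_v$, for permitted points $x_v$ and $x_v'$. If $\eta_0\in E_v$ has norm $t$ and multiplication by $\eta_0$ takes permitted points to permitted points, then $\epsilon_v=(\sn(\eta/\eta_0),d)_v$. Recall that the rotation $\lambda/\sigma'(\lambda)$ has spinor norm $\Nm\lambda$ for $\lambda\in E_v^\times$. We claim that
\begin{equation}\label{claim}
\epsilon_v=(\theta,de)_v\qquad\text{for all non-split }v.
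\end{equation}

Suppose that $v\notin S$. Then $t$ is a unit, and any unit of $E_v$ with norm $t$ will serve as $\eta_0$. If $e\notin k_v^{\times2}$, we can take $\eta_0=\eta$, while $de$ is a square, so both sides of \eqref{claim} are $1$. If $e\in k_v^{\times2}$, write $\eta=(\eta_1,\eta_2)\in k_v\times k_v$ and take $\eta_0=(1,t)$. Then $\epsilon_v=(\eta_1,d)_v$, which equals $(\theta,d)_v=(\theta,de)_v$ by the first identity in \eqref{norms}.

Suppose that $v\in S$. Write $\xi=\zeta^2$ with $\zeta$ a unit of $K_v$, and take $\eta_0=\Nm\zeta\in\OO_v^\times$. The rotation $\eta/\eta_0$ has spinor norm $\theta'=\Nm_{E/k}(1+\eta/\eta_0)\ne0$. Thus $\epsilon_v=(\theta',d)_v=(\theta',de)_v$. The element $\mu'=\zeta(1+\eta/\eta_0)$ satisfies \eqref{norms} with $\theta'$ in place of $\theta$. So $\lambda=\mu/\mu'$ satisfies $\lambda\sigma(\lambda)=\lambda\sigma'(\lambda)=\theta/\theta'$. It follows that $\lambda$ is fixed by $\sigma\sigma'$, and that $\theta/\theta'$ is a norm from $k_v[\sqrt{de}]$. This proves \eqref{claim}.

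If $v$ is split, the second identity in \eqref{norms} gives $(\theta,de)_v=(\theta,e)_v=(\xi,e)_w$. The proposition now follows from $\prod_v(\theta,de)_v=1$.
\end{proof}

We also need one failure over each number field. The construction is that of Santens \cite[\S3.1]{San22} over $\QQ$.

\begin{lemma}\label{example}
For each non-zero $n\in\OO$ there is a failure \eqref{X} with $-bc\in k^{\times2}$.
\end{lemma}

\begin{proof}
Multiplying the equation by $n$ reduces us to $n=1$. Choose a non-dyadic prime element $\varpi\in\OO$ which is a square at all archimedean and dyadic places. By the product formula $-1$ is a square modulo $\varpi$. So there is a non-dyadic prime element $q$ which is a square but not a fourth power modulo $\varpi$, and then $\varpi$ is a square modulo $q$. The surface
\[
\varpi x^2+qy^2-q\varpi^2z^2=1
\]
has the point $(\varpi^{-1/2},0,0)$ at $q$ and at the archimedean and dyadic places, and the point $(0,q^{-1/2},0)$ at $\varpi$. At the other places its coefficients are units. Suppose that it has a point over $\OO$. Then $y+\varpi z$ divides $1-\varpi x^2$, so $(y+\varpi z,\varpi)_v=1$ for all $v\ne\varpi$. Hence $y$ is a square modulo $\varpi$, and $qy^2\equiv1\bmod\varpi$ contradicts the choice of $q$.
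\end{proof}

\section{Character sums}\label{CS}

Fix a finite set $S_0$ of places of $k$ which contains the archimedean and dyadic places and the primes of norm at most $200$. Only finitely many square classes have even valuation at every prime. We enlarge $S_0$ so that each non-trivial one is a non-square at some $v\in S_0$.

Let $K$ and $S\supseteq S_0$ be as in \S\ref{IBM}. Our choice of $S_0$ ensures that
\begin{equation}\label{squares}
\text{if $g\in\cP$ and $g\OO$ is the square of an ideal, then $g\in k^{\times2}$.}
\end{equation}
Put $Q=\prod_{\fp\in S}|\fp|$. Let $\fm$ be the modulus, of $k$ or of $K$, formed by $4\prod_{\fp\in S}\fp$ and the real places. Implied constants are independent of $S$ and $K$. Summation variables are integral ideals prime to $S$, and $\Nm=\Nm_{K/k}$.

Let $\cC$ be the group of fractional ideals of $k$ prime to $S$, modulo $\cP$. Let $\cR$ be the group of fractional ideals of $K$ prime to $S$, modulo $\cP_K$ and squares. Their characters are ray class characters modulo $\fm$. Chevalley's ambiguous class number formula gives $\#\Cl(K)[2]\le(\#\Cl(K)^{\mathrm{Gal}(K/k)})^2\ll4^{\#S}$. Therefore
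\[
\#\cC,\ \#\cR\le O(1)^{\#S}\ll Q^\ve.
\]

Let $\chi$ be a ray class character of $k$ or $K$ modulo $\fm\fy$, where $\fy$ is an ideal of $k$. Put $\cQ=Q|\fy|(2+|\im w|)$, and let $\iota=1$ if $\chi$ is principal and $\iota=0$ otherwise. For each $\ve>0$ there is $c_\ve>0$ such that
\begin{equation}\label{zerofree}
\Big(\frac w{w+1}\Big)^{\iota}L(1+w,\chi)\text{ is holomorphic, non-zero and }O(\cQ^\ve)\text{ for }\re w\ge-c_\ve\cQ^{-\ve}.
\end{equation}
Indeed, the upper bound is the convexity bound. By \cite[Thms~5.33 and 5.35]{IK04} the region $\re w\ge-c/\log\cQ$ contains at most one zero, and if it exists then both it and $\chi$ are real. It then gives a zero of the zeta function of a field of degree $m\le4[k:\QQ]$ and absolute discriminant $D\le(Q|\fy|)^{O(1)}$. By \cite[Lemma~8]{Sta74}, such a zero within $(4m!\log D)^{-1}$ of $1$ is a zero of the zeta function of a quadratic subfield, to which Siegel's theorem applies.

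A \emph{lift} of a squarefree ideal $\fx$ of $k$ is an integral ideal $\fX$ of $K$ with $\Nm\fX=\fx$. There are $2^{\omega(\fx)}$ lifts if all primes of $\fx$ split, and none otherwise. For a character $\chi$ of $K$, extended by zero to ideals not coprime to its modulus, define the multiplicative function
\[
\rho_\chi(\fx)=\mu^2(\fx)4^{-\omega(\fx)}\sum_{\Nm\fX=\fx}\chi(\fX).
\]
Thus $\rho_1(\fp)$ is $\frac12$ at split primes and $0$ at inert ones. A \emph{weight} is a multiplicative function $h$ on squarefree ideals with $|h(\fp)-1|\le32|\fp|^{-3/4}$. Note that $|h(\fp)|\le2$ and that $|h|$ has bounded mean value.

\begin{lemma}\label{sieve}
Let $A\ge1$, $X\ge2$, $Q\le(\log X)^A$ and $1\le Y\le X^A$. Let $h$ be a weight, $\fc$ an ideal and $\cJ\subseteq[X,2X]$ an interval. For each squarefree $\fy\ne1$ with $|\fy|\le Y$ let $\chi_\fy$ be a character of $K$ modulo $\fm\fy$ which, for every $\fp\mid\fy$, is ramified at some prime above $\fp$. Then
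\[
\sum_\fy8^{\omega(\fy)}\Big|\sum_{|\fx|\in\cJ,\ (\fx,\fc)=1}h(\fx)\rho_{\chi_\fy}(\fx)\Big|\ll2^{\omega(\fc)}\frac{XY}{(\log X)^A}.
\]
\end{lemma}

\begin{proof}
The inner sum has the form $\Sigma_\fy=\sum_{|\fX|\le2X}\alpha(\fX)\chi_\fy(\fX)$, where $|\alpha|\le1$ and $\alpha$ is independent of $\fy$. If $\fy\ne\fy'$, then $\chi_\fy\overline{\chi_{\fy'}}$ is non-principal, and moving a Mellin integral to the critical line gives
\[
\sum_\fZ\chi_\fy\overline{\chi_{\fy'}}(\fZ)e^{-|\fZ|/Z}\ll(QY)^{O(1)}Z^{\frac12}.
\]
Take $Z=(2X)^r$, with an integer $r=r(k,A)$ so large that this is $O(Z/Y)$. For $\fy=\fy'$ the sum is $\ll Z(\log Z)^{O(1)}$. By duality,
\[
\sum_\fy\Big|\sum_{|\fZ|\le Z}\beta(\fZ)\chi_\fy(\fZ)\Big|^2\ll Z(\log Z)^{O(1)}\sum_{|\fZ|\le Z}|\beta(\fZ)|^2
\]
for all $\beta$. The coefficients of $\Sigma_\fy^r$ are bounded by the $r$-fold divisor function, so $\sum_\fy|\Sigma_\fy|^{2r}\ll X^{2r}(\log X)^{O_A(1)}$. By H\"older's inequality the sum in the lemma is $\ll XY^{1-1/(2r)}(\log X)^{O_A(1)}$. This suffices unless $Y\le(\log X)^{A'}$, where $A'=A'(k,A)$.

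In that range we treat each $\fy$ separately. The Dirichlet series attached to $\Sigma_\fy$ is $L(s,\chi_\fy)^{1/4}$ times an Euler product which is holomorphic and $O(2^{\omega(\fc)})$ for $\re s\ge\frac34$. Apply Perron's formula, truncated at a large power of $\log X$. By \eqref{zerofree} with $\ve$ small, the contour can be moved to $\re s=1-c(\log X)^{-1/2}$. This gives $\Sigma_\fy\ll2^{\omega(\fc)}X(\log X)^{-A''}$ for every $A''$.
\end{proof}

Let $F(\fy_1,\dots,\fy_q)$ be bounded by $1$ and supported on tuples with squarefree product. We call $F$ \emph{oscillating} if for every $A$, every weight $h$, all $Y_j\ge1$ and all intervals $\cJ_j\subseteq[Y_j,2Y_j]$ we have
\begin{equation}\label{osc}
\sum_{|\fy_j|\in\cJ_j}F(\fy_1,\dots,\fy_q)h(\fy_1\cdots\fy_q)\ll\frac{Y_1\cdots Y_q}{(\log Y)^A},\qquad Y=\max_jY_j,
\end{equation}
provided that $Q\le(\log Y)^A$. We also allow $q=0$ and $F=1$. Using \eqref{osc} with $A/\ve$ in place of $A$, and the trivial bound for larger $Q$, we see that the sum is always $\ll Q^\ve Y_1\cdots Y_q(\log2Y)^{-A}$.

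For a function $G(\bw)$ holomorphic where all $\re w_i>0$, we write $G\in\cA(M)$ if
\[
\partial^\alpha G(\bw)\ll_\alpha M(1+\|\bw\|)^{C}
\]
in that region for every multi-index $\alpha$. Here and below $C$ is an absolute constant, not necessarily the same at each occurrence. It is important that $C$ does not depend on $\alpha$. Such a function extends smoothly to the boundary.

\begin{lemma}\label{euler}
Let $p+q\le16$ and let $F$ be oscillating. Let $f_1,\dots,f_p$ be multiplicative functions, each given at primes by $\psi$, by $\rho_\chi$, or by $\rho_\chi+\rho_{\chi'}$. Here $\psi$ is a character of $k$ and $\chi,\chi'$ are characters of $K$, all modulo $\fm$. Define $\kappa_i$ by counting $1$ for a principal $\psi$ and $\frac14$ for each principal $\chi$ or $\chi'$ in $f_i$. Then
\[
\sum\mu^2(\fx_1\cdots\fx_p\fy_1\cdots\fy_q)\prod_i\frac{f_i(\fx_i)}{|\fx_i|^{1+w_i}}\cdot\frac{F(\fy_1,\dots,\fy_q)}{\prod_j|\fy_j|^{1+z_j}}=G(\bw,\mathbf z)\prod_iw_i^{-\kappa_i},
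\]
with $G\in\cA(Q^\ve)$ for every $\ve>0$. If $q=0$ and all $f_i\ge0$, then $G(0)>0$.
\end{lemma}

\begin{proof}
Put $E_\fp=1+\sum_if_i(\fp)|\fp|^{-1-w_i}$. For $\re w_i\ge-\frac14$ we have $|E_\fp-1|\le16|\fp|^{-3/4}<\frac12$, so $h_\bw(\fp)=E_\fp^{-1}$ defines a weight. The series equals
\[
\prod_{\fp\notin S}E_\fp\cdot\sum\frac{F(\fy_1,\dots,\fy_q)h_\bw(\fy_1\cdots\fy_q)}{\prod_j|\fy_j|^{1+z_j}}.
\]
The first factor is a product of functions $L(1+w_i,\psi)$ and $L(1+w_i,\chi)^{1/4}$, times an Euler product which is holomorphic, non-zero and bounded for $\re w_i\ge-\frac14$. By \eqref{zerofree} and Cauchy's inequalities on discs of radius $\gg\cQ^{-\ve}$, it is $\prod w_i^{-\kappa_i}$ times an element of $\cA(Q^\ve)$ which does not vanish at $0$. This also gives the last assertion.

Split the second factor into dyadic boxes. By partial summation, any fixed $\mathbf z$-derivative of the sum over one box is $\ll Q^\ve(1+\|\mathbf z\|)^q(\log2Y)^{-A}$, uniformly for $\re z_j\ge0$ and $\re w_i\ge-\frac14$. These bounds can be summed over all boxes. Cauchy's inequalities then deal with the $\bw$-derivatives.
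\end{proof}

\section{The Dirichlet series}\label{DS}

We work in three cases, one for each theorem. The coefficients which vary are the $a_i$ with $i\in I$.
\begin{enumerate}
\item[] \emph{Case 1:} $a_0=-n$ is fixed, $I=\{1,2,3\}$ and $S_1=S_0\cup\{\fp\mid n\}$.
\item[] \emph{Case 2:} $a_0=-n$ is fixed, $I=\{1,2,3\}$ and $S_1=S_0\cup\{\fp\mid\fn_0\}$.
\item[] \emph{Case 3:} $I=\{0,1,2,3\}$ and $S_1=S_0$.
\end{enumerate}
A \emph{candidate} is an integral indefinite $\ba$ which is rigid at all places and has $d\notin k^{\times2}$. Its \emph{type} $\tau$ consists of the set
\[
S=S_1\cup\Big\{\fp:\fp^3\mid\prod_{i\in I}a_i\Big\}
\]
and the classes $a_i\OO_v^{\times2}$ for $i\in I$ and $v\in S$. Fix a type $\tau$ and a candidate $\ba^*$ of that type, and let $K=k(\sqrt{d(\ba^*)})$. By Lemma~\ref{local}, $K/k$ is unramified outside $S$ and every candidate of type $\tau$ has a unique factorisation
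\begin{equation}\label{fact}
a_i\OO=\fb_i\ft_i^2\prod_{j\in I\setminus\{i\}}\fu_{ij}\qquad(i\in I)
\end{equation}
of the following kind. The ideal $\fb_i$ is supported on $S$ and determined by $\tau$. We have $\fu_{ij}=\fu_{ji}$, and with $\fu=\prod_{i<j}\fu_{ij}$ the ideal $\fu\prod\ft_i$ is squarefree and prime to $S$. All primes of $\ft_0\fu$ split. If $0\notin I$ we set $\ft_0=\fu_{0j}=1$.

Let $\cT_\tau$ be the set of all $\ba$ with $a_i\in a_i^*\cP$ which have such a factorisation, taken modulo squares of units. By \eqref{squares} they all give the same field $K$. Again by \eqref{squares}, they correspond bijectively to the systems $(\ft_i,\fu_{ij})$ as above with
\begin{equation}\label{classes}
\Big[\ft_i^2\prod_j\fu_{ij}\Big]=\gamma_i\quad\text{in }\cC\qquad(i\in I),
\end{equation}
where $\gamma_i=[a_i^*\fb_i^{-1}]$. Call $\ba$ \emph{soluble} if $D_\fp=1$ for all $\fp\mid\fu$. By Lemma~\ref{local} the candidates of type $\tau$ are soluble elements of $\cT_\tau$. In Cases 1 and 3 the converse holds as well, and $\X(\OO_v)\subseteq X_v^\circ$ at inert $v\notin S$. So in these two cases the failures of type $\tau$ are exactly the soluble $\ba\in\cT_\tau$ with $\sg(\ba)=-1$.

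For $\re s_i>0$ define
\begin{equation}\label{Z}
Z(\bs)=\sum_\tau\sum_\ba\prod_{i\in I}|a_i|^{-\frac12-s_i}=\sum_\tau Z_\tau(\bs)\prod_{i\in I}|\fb_i|^{-\frac12-s_i},
\end{equation}
where $\ba$ runs over the failures in $\cT_\tau$ in Cases 1 and 3, and over all soluble elements of $\cT_\tau$ in Case 2. Thus
\[
Z_\tau(\bs)=\sum_\ba\prod_i|\ft_i|^{-1-2s_i}\prod_{i<j}|\fu_{ij}|^{-1-s_i-s_j}.
\]

We call $\bu=(\fu_{ij})$ \emph{compatible} if $\fu$ is a squarefree product of split primes and \eqref{classes} holds modulo $\cC^2$. There are then $a_i\in a_i^*\cP$ satisfying \eqref{fact} with fractional ideals $\ft_i$, and they are unique up to $\cP\cap k^{\times2}$. Hence $D_\fp$, solubility and $\sg$ are functions of the compatible tuple $\bu$ alone. The variables $\fu_{ij}$ form three \emph{blocks}, with products
\[
\fU_1=\fu_{01}\fu_{23},\qquad\fU_2=\fu_{02}\fu_{13},\qquad\fU_3=\fu_{03}\fu_{12}.
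\]
Outside $S$, the element $e=-a_2a_3$ has odd valuation exactly at the primes of $\fU_2\fU_3$. For $\fp\mid\fU_1$ we have $D_\fp=1$ if and only if $e\in k_\fp^{\times2}$.

The product $\prod_{v\in S}D_v$ depends only on $\tau$, and it equals $1$ for $\ba^*$. So $\prod_{\fp\mid\fu}D_\fp=1$ for every compatible $\bu$. The indicator function of solubility is
\begin{equation}\label{detect}
2^{-\omega(\fu)}\sum_{\fu_{ij}=\fr_{ij}\fs_{ij}}\Delta,\qquad\Delta=\prod_{\fp\mid\fr}D_\fp=\prod_{\fp\mid\fs}D_\fp,
\end{equation}
where $\fr=\prod\fr_{ij}$ and $\fs=\prod\fs_{ij}$. An $\fr$-variable and an $\fs$-variable are \emph{linked} if they lie in different blocks. No other pairs are linked.

For squarefree $\fy$, consider the quadratic residue symbol $(\frac g\fy)$ on elements $g\in\cP$ prime to $\fy$. By \eqref{squares} it depends only on $g\OO$ modulo squares of ideals. It therefore extends to a character $\psi_\fy$, with values $\pm1$, of the ideals prime to $S$ and $\fy$. This is a ray class character modulo $\fm\fy$, and by weak approximation it is ramified at every prime of $\fy$.

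\begin{lemma}\label{variation}
\begin{enumerate}
\item[(i)] Let $\fx$ be one of the variables $\fr_{ij},\fs_{ij}$, and let $\fy$ be the product of the variables linked to it. If $\fx$ moves in a class of $\cC$ and the other variables are fixed, then $\Delta\psi_\fy(\fx)$ is constant.
\item[(ii)] In Cases 1 and 3, fix values of $\fU_2,\fU_3$ which occur for some soluble compatible $\bu$, and a lift $\fY$ of $\fU_2\fU_3$. There are a real character $\chi$ of $K$ modulo $\fm\fY$, ramified at every prime of $\fY$, and a function $\phi:\cR\to\{\pm1\}$ such that
\[
\sg(\bu)=\phi([\fX])\chi(\fX)
\]
for all soluble compatible $\bu$ with these $\fU_2,\fU_3$ and all lifts $\fX$ of $\fU_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By symmetry and \eqref{detect} we may take $\fx=\fs_{01}$ or $\fs_{23}$. Replacing $\fx$ by $g\fx$ with $g\in\cP$ multiplies either $a_0,a_1$ or $a_2,a_3$ by $g$. So it multiplies $D_\fp$ by $(e,g)_\fp$. For $\fp\mid\fr$ this is $(\frac g\fp)$ if $\fp\mid\fU_2\fU_3$, and $1$ otherwise.

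(ii) Let $\bu,\bu'$ be two such tuples, with coefficients $\ba,\ba'$ and lifts $\fX,\fX'$. Suppose that $\xi\in\cP_K$ and $\xi\fX\fX'=\fZ^2$. We claim that
\begin{equation}\label{ratio}
\sg(\bu')=\sg(\bu)\Big(\frac\xi\fY\Big),
\end{equation}
where the symbol is defined because $\xi$ has even valuation at the primes of $\fY$. After multiplying $\xi$ by the square of an element of $\cP_K$, we may assume that $\fZ$ is a split prime coprime to $\fU_2\fU_3$.

Put $t=\Nm\xi$ and $g_i=a_i'/a_i\in\cP$. By \eqref{squares} the elements $g_0g_1$, $tg_0g_2$ and $tg_0g_3$ are squares. Hence $(a_0,a_1,ta_2,ta_3)$ lies in $\cY$ and has the same sign as $\ba'$. We apply Proposition~\ref{twist}. The factor $(\xi,e)_w$ is $1$ above $S$, where $\xi$ is a square, and above $\fU_1\fU_1'$, where $e$ is a square. It is also $1$ at the other primes not dividing $\fU_2\fU_3$, where both valuations are even. Choosing $w\mid\fY$ at the remaining primes gives \eqref{ratio}.

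The case $\bu'=\bu$, $\fX'=\fX$ shows that $(\frac\xi\fY)=1$ whenever $\xi\in\cP_K$ generates the square of an ideal. So the symbol extends to a character $\chi$, as in the construction of $\psi_\fy$. Now \eqref{ratio} says that $\sg(\bu)\chi(\fX)$ depends only on $[\fX]\in\cR$.
\end{proof}

We consider exponent vectors $\kappa$ with entries $\kappa_{ij}\in\{0,\frac14,\frac12\}$ for $i<j$ in $I$. We require that either all $\kappa_{ij}\le\frac14$, or the $\kappa_{ij}$ vanish outside one block. In Case 3 there is a further entry $\kappa_0\in\{0,\frac12\}$; in the other cases the factor involving it below is omitted. Let $\kappa^*$ be the vector with all $\kappa_{ij}=\frac14$ and $\kappa_0=\frac12$. Put $M=|n|^\ve|\fn_0|^{-1/2}$ in Case 1, $M=|\fn_0|^{-1/2+\ve}$ in Case 2 and $M=1$ in Case 3.

\begin{proposition}\label{structure}
There are functions $G_\kappa\in\cA(M)$ such that
\begin{equation}\label{decomp}
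Z(\bs)=\frac1{s_1s_2s_3}\sum_\kappa G_\kappa(\bs)\,s_0^{-\kappa_0}\prod_{i<j}(s_i+s_j)^{-\kappa_{ij}}.
\end{equation}
In Cases 1 and 3 we have $G_{\kappa^*}(0)>0$. In Case 1 the following also hold.
\begin{enumerate}
\item[(i)] $G_\kappa(0)=0$ if $\kappa$ is a permutation of $(\frac14,\frac14,0)$.
\item[(ii)] $G_\kappa(0)>0$ if $\kappa$ is a permutation of $(\frac12,0,0)$.
\item[(iii)] The subseries over special surfaces has a decomposition \eqref{decomp} with the same three functions as in \emph{(ii)}, all its other terms having $\sum\kappa_{ij}\le\frac14$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall write each $Z_\tau$ as a combination, with bounded coefficients, of $O(Q^\ve)$ series of the kind in Lemma~\ref{euler}. The $\ft_i$ will always be among the variables $\fx_i$ of that lemma. Conditions on their classes are detected by characters $\psi$ of $\cC$. At primes this gives the function $\psi$ for $i\ge1$ and $2\rho_{\psi\circ\Nm}$ for $i=0$. If for some $i\ge1$ the factor $s_i^{-1}$ does not appear, we insert $s_i/s_i$; such a term contributes nothing to $G_\kappa(0)$. We call a term \emph{minor} if its $\kappa_{ij}$ are at most $\frac14$ and vanish outside one block. We call $\bu$ \emph{degenerate} if at least two of $\fU_1,\fU_2,\fU_3$ equal $1$.

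\medskip\noindent\emph{Step 1: degenerate tuples.}
Consider the compatible $\bu$ with $\fU_2=\fU_3=1$, if there are any. By \eqref{squares} they all give the same square class $e$. Let $\chi_e$ be the character of $K(\sqrt e)/K$, which is a character of $\cR$. By Lemma~\ref{variation}(ii) there is $\phi_0:\cR\to\{0,1\}$ such that the indicator function of the tuples counted by $Z_\tau$ is
\[
2^{-\omega(\fU_1)}\sum_{\Nm\fX=\fU_1}\phi_0([\fX])\prod_{\mathfrak P\mid\fX}\frac{1+\chi_e(\mathfrak P)}2.
\]
In Case 2 we take $\phi_0=1$. Expand $\phi_0$ and the conditions \eqref{classes} in characters. We obtain series as in Lemma~\ref{euler} with $q=0$, in which the variables of the first block carry functions given at primes by $\rho_\chi+\rho_{\chi\chi_e}$. The resulting terms are minor unless $\chi_e$ is principal, that is, unless $-a_2a_3$ or $-a_0a_1$ is a square in $k$.

The other two blocks are treated in the same way. The three sums overlap only at $\fu=1$, which gives minor terms.

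\medskip
For non-degenerate $\bu$ the indicator function is \eqref{detect}, multiplied by $\frac12(1-\sg(\bu))$ in Cases 1 and 3. We treat its parts in the next three steps.

\medskip\noindent\emph{Step 2: the sign.}
Fix classes in $\cC$ for all $\ft_i$ and $\fu_{ij}$, subject to \eqref{classes}. Let $F(\bu)=\sg(\bu)$ for soluble non-degenerate $\bu$ in these classes, and $F(\bu)=0$ otherwise. We show that $F$ is oscillating, so that this part gives only minor terms.

In \eqref{osc} we may assume that $Y$ is large and belongs to a variable $\fu_{ij}$ of the first block. Non-degeneracy then means that $\fy=\fU_2\fU_3\ne1$. We discard the $\fU_2,\fU_3$ for which no soluble tuple exists. For the others, \eqref{detect} and Lemma~\ref{variation}(ii) give
\[
F(\bu)=2^{-\omega(\fy)}4^{-\omega(\fU_1)}\Big(\sum\Delta\Big)\sum_{\Nm\fX=\fU_1}\phi([\fX])\chi(\fX)
\]
for all compatible $\bu$ in the given classes, whether soluble or not.

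Take $\fx=\fs_{ij}$ if $|\fr_{ij}|\le\sqrt Y$, and $\fx=\fr_{ij}$ otherwise. Fix the other $\fr$- and $\fs$-variables of the first block, and let $\fc$ be their product. Then $|\fx|$ runs over an interval in $[X,2X]$, where $X=Y/|\fu_{ij}/\fx|\ge\frac12\sqrt Y$. Apply Lemma~\ref{variation}(i), and expand $\phi$ and the class condition on $\fx$ in characters. The sum over $\fx$ becomes a bounded combination of $O(Q^\ve)$ sums of $h(\fx)\rho_{\chi'}(\fx)$ over $(\fx,\fc)=1$, with
\[
\chi'=\chi\cdot(\psi_{\fy'}\circ\Nm)\cdot\chi''\pmod{\fm\fy}.
\]
Here $\fy'\mid\fy$, and $\chi''$ is a character modulo $\fm$.

For $\fp\mid\fy$ the character $\chi$ is ramified at exactly one of the two primes above $\fp$, whereas $\psi_{\fy'}\circ\Nm$ is ramified at both or at neither. So $\chi'$ is ramified at one of them at least. Each $\fy$ has at most $8^{\omega(\fy)}$ factorisations into the variables of the other two blocks. We apply Lemma~\ref{sieve}, with a larger exponent, choosing for each $\fy$ the character $\chi'$ which gives the largest sum. The number of characters and the summation over the factors of $\fc$ cost only a fixed power of $\log Y$. This proves \eqref{osc}.

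\medskip\noindent\emph{Step 3: the terms of \eqref{detect} with $\fr\ne1$ and $\fs\ne1$.}
Fix the set $V$ of those $\fr$- and $\fs$-variables which differ from $1$, and fix the classes of all variables in $\cC$. Let $V_0$ consist of the members of $V$ linked to no member of $V$, and let $V_1=V\setminus V_0$.

Suppose that $V_0$ contains, say, an $\fr$-variable of the first block. Then all $\fs$-variables of $V$ lie in the first block, and there is at least one. By non-degeneracy $V$ contains $\fr$-variables from other blocks, and each of them is linked to each $\fs$-variable of $V$. We conclude that all members of $V_0$ have the same letter and lie in the same block.

By Lemma~\ref{variation}(i), $\Delta$ does not depend on the variables in $V_0$; they can be changed one at a time, passing through new primes of the same classes. Let $F$ be the function of the variables in $V_1$ which equals $\Delta\prod_{\fx\in V_1}\rho_1(\fx)$ when they satisfy our conditions, and $0$ otherwise.

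In \eqref{osc} let $\fx$ be the variable with the largest range. Let $\fy\ne1$ be the product of the variables linked to it, and $\fc$ the product of the other members of $V_1$. By Lemma~\ref{variation}(i) the sum over $\fx$ is a combination of sums of $h\rho_{\chi'}$, with $\chi'=(\psi\psi_\fy)\circ\Nm$ and $\psi$ a character of $\cC$. So $F$ is oscillating by Lemma~\ref{sieve}. For the variables in $V_0$ we detect their classes by characters, and we remove the conditions $\fx\ne1$ by inclusion--exclusion. Lemma~\ref{euler} then gives only minor terms.

\medskip\noindent\emph{Step 4: the terms of \eqref{detect} with $\fr=1$ or $\fs=1$.}
Both have $\Delta=1$. Extending the sum to degenerate $\bu$ changes it by minor terms. We are left with the following series, or twice it in Case 2:
\begin{equation}\label{main}
\frac1{(\#\cC)^{\#I}}\sum_{(\psi_i)}\prod_{i}\overline{\psi_i}(\gamma_i)\prod_{\fp\notin S}\Big(1+\sum_i\frac{m_i(\fp)\psi_i^2(\fp)}{|\fp|^{1+2s_i}}+\sum_{i<j}\frac{\rho_1(\fp)\psi_i\psi_j(\fp)}{|\fp|^{1+s_i+s_j}}\Big).
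\end{equation}
Here the $\psi_i$ run over the characters of $\cC$, $m_0=2\rho_1$, and $m_i=1$ for $i\ge1$. Let $\psi_K$ be the character of $K/k$. Lemma~\ref{euler} applies, with $\kappa_{ij}=\frac14$ if $\psi_i\psi_j\in\{1,\psi_K\}$ and $\kappa_{ij}=0$ otherwise. This condition on $i,j$ is an equivalence relation, which proves (i).

Only the terms of \eqref{main} contribute to $G_{\kappa^*}(0)$. If $(\psi_i)$ contributes, then $\psi_i^2=1$ for $i\ge1$, while $\psi_0^2$ and all $\psi_i\psi_j$ are trivial on split primes. The factorisation \eqref{fact} of $\ba^*$ then shows that $\prod\psi_i(\gamma_i)=1$. So the term equals that of the trivial characters, whose contribution is positive by Lemma~\ref{euler}.

\medskip\noindent\emph{Step 5: summation over types.}
We have decomposed each $Z_\tau$ with coefficients in $\cA(Q^\ve)$. By \eqref{Z} it remains to bound $\sum_\tau Q^\ve\prod_i|\fb_i|^{-1/2+\ve}$ for small $\ve$. Given the valuations, there are $O(1)$ choices for the classes at each place, so this sum is bounded by a product of local factors. The factor is $O(1)$ at the places of $S_0$ and $1+O(|\fp|^{-3/2+4\ve})$ at $\fp\notin S_1$. At $\fp\in S_1\setminus S_0$ it is $O(|\fp|^\ve)$. If such a prime divides $\fn_0$, then $\fp\mid a_1a_2a_3$ by Lemma~\ref{local}(ii), and the factor is $O(|\fp|^{-1/2+2\ve})$. After renaming $\ve$, the product is $O(M)$. This proves \eqref{decomp}. At least one type exists by Lemma~\ref{example}, so $G_{\kappa^*}(0)>0$.

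\medskip\noindent\emph{Step 6: special surfaces.}
In Case 1 the exponent $\frac12$ arises only from the sums of Step 1 with $\chi_e$ principal. These sums run over exactly the special failures, which proves (iii).

For $\kappa_{23}=\frac12$, the number $G_\kappa(0)$ is the limit as $s\to0^+$ of $s^3(2s)^{1/2}$ times the part of $Z(s,s,s)$ with $\fU_2=\fU_3=1$. To bound it below, let $\ba^*$ be the failure from Lemma~\ref{example}, and fix a lift $\fX^*$ of its ideal $\fu_{23}^*$. Keep only the tuples of the same type for which $[\ft_i]=[\ft_i^*]$ in $\cC$ and $\fu_{23}$ has a lift in the ray class of $\fX^*$ modulo $\fm$. These conditions imply \eqref{classes}. The tuples are soluble as $e$ is a square, and they are failures by Lemma~\ref{variation}(ii). Weight each by the proportion of the lifts of $\fu_{23}$ which lie in that ray class, and detect the classes by characters. By Lemma~\ref{euler} only the principal characters contribute to the limit, and their contribution is positive. This proves (ii).
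\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{P1}

We begin with a smoothed count, valid in all three cases. Fix a smooth non-increasing function $\varphi$ on $\RR$ with $\varphi=1$ on $(-\infty,0]$ and $\varphi=0$ on $[1,\infty)$. For $0<\delta\le\frac12$ and $\bL\in\RR^I$ put
\[
\cN_\delta(\bL)=\sum_\ba\prod_{i\in I}\varphi\Big(\frac{\log|a_i|-L_i}\delta\Big),
\]
where $\ba$ runs over the same tuples as in \eqref{Z}. Let $\cN(\bL)$ be the number of these with all $\log|a_i|\le L_i$. With $\one=(1,\dots,1)$ we have
\begin{equation}\label{sandwich}
\cN_\delta(\bL-\delta\one)\le\cN(\bL)\le\cN_\delta(\bL)\le\cN_{1/2}(\bL).
\end{equation}

For $\alpha>0$ let $\lambda_\alpha$ be the measure $t^{\alpha-1}dt/\Gamma(\alpha)$ on $[0,\infty)$, and let $\lambda_0$ be the unit mass at $0$. The Laplace transform of $\lambda_\alpha$ is $s^{-\alpha}$. Give $t_1,t_2,t_3$ the measure $\lambda_1$, give $t_{ij}$ the measure $\lambda_{\kappa_{ij}}$, and in Case 3 give $t_0$ the measure $\lambda_{\kappa_0}$. Let $\Lambda_\kappa$ be the image of the product measure under $y_i=t_i+\sum_{j\neq i}t_{ij}$. Its Laplace transform is the factor multiplying $G_\kappa$ in \eqref{decomp}.

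Put $\tilde\varphi(s)=-\int\varphi'(x)e^{sx}dx$. Then $\varphi(x/\delta)=\frac1{2\pi i}\int\tilde\varphi(\delta s)e^{-sx}\frac{ds}s$ on any vertical line to the right of $0$. By \eqref{decomp} and Fubini's theorem,
\begin{equation}\label{conv}
\cN_\delta(\bL)=e^{\frac12\sum L_i}\sum_\kappa\int g_{\kappa,\delta}(\bL-y)\,d\Lambda_\kappa(y),
\end{equation}
where
\[
g_{\kappa,\delta}(y)=\frac1{(2\pi i)^{\#I}}\int G_\kappa(\bs)\prod_{j\in I}\frac{\tilde\varphi(\delta(s_j+\frac12))}{s_j+\frac12}\,e^{s_jy_j}\,ds_j.
\]
We move the contours to $\re s_j=0$. All derivatives of $\tilde\varphi$ decay rapidly in vertical strips. Integration by parts and Fourier inversion therefore give
\begin{equation}\label{g}
g_{\kappa,\delta}(y)\ll M\delta^{-C}(1+\|y\|)^{-A},\qquad\int g_{\kappa,\delta}(y)\,dy=\big(2\tilde\varphi(\delta/2)\big)^{\#I}G_\kappa(0),
\end{equation}
for every $A$, with a positive integer $C$ independent of $A$. Note that $\tilde\varphi(0)=1$.

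In Cases 1 and 2 write $(\alpha_1,\alpha_2,\alpha_3)=(\kappa_{23},\kappa_{13},\kappa_{12})$. Then $\Lambda_\kappa$ has density
\[
T_\kappa(y)=(\lambda_{\alpha_1}\times\lambda_{\alpha_2}\times\lambda_{\alpha_3})\{x:x_2+x_3\le y_1,\ x_1+x_3\le y_2,\ x_1+x_2\le y_3\},
\]
which is homogeneous of degree $\sum\alpha_i\le\frac34$. It need not be smooth at $\one$, but its singularities are mild.

\begin{lemma}\label{spline}
Near $\one$, and for each ordering of $y_1,y_2,y_3$, we have
\[
T_\kappa(y)=A_0(y)+\sum_{i<j}|y_i-y_j|^{\beta_{ij}}A_{ij}(y),
\]
where $A_0$ and the $A_{ij}$ are analytic at $\one$ and $\beta_{ij}\in\{\frac54,\frac32\}$.
\end{lemma}

\begin{proof}
Let $p=p(y)$ be the point, close to $\frac12\one$, at which all three inequalities are equalities. Our region is the disjoint union of the box $\prod[0,p_i]$ and the three pieces on which $x_i>p_i$ for one $i$. The measure of the box is analytic in $y$.

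Consider the piece $x_1>p_1$, on which the first inequality follows from the others. By symmetry assume that $h=y_2-y_3\ge0$. The measure of the piece is $0$ if $\alpha_1=0$. Otherwise it is a constant multiple of
\[
\int_0^{p_2}u^{\alpha_2}(u+h)^{\alpha_3}(y_3-u)^{\alpha_1-1}du.
\]
This is analytic if $\alpha_3=0$. If $\alpha_3\ne0$, then $\alpha=\alpha_2+\alpha_3\in\{\frac14,\frac12\}$. On rescaling $u$, the range $u\le2h$ gives $h^{1+\alpha}$ times an analytic function. In the range $u\ge2h$ we expand in powers of $h/u$ and $u/y_3$ and use
\[
h^l\int_{2h}^{p_2}u^{\alpha-l+m}du=\frac{h^lp_2^{1+\alpha-l+m}-2^{1+\alpha-l+m}h^{1+\alpha+m}}{1+\alpha-l+m}.
\]
The denominators are at least $\frac14$ in absolute value, and both resulting series converge normally near $\one$.
\end{proof}

We now work in Case 1, with $\bL=L\one$ and $z=L^{-1/4}$. By Lemma~\ref{spline}, if $\|y\|/L$ is small enough then
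\[
T_\kappa(\one-y/L)=T_\kappa(\one)+\sum_{4\le j<J}P_{\kappa,j}(y)z^j+O_J(\|y\|^{J/4}z^J),
\]
with functions $P_{\kappa,j}(y)\ll_j\|y\|^{j/4}$. By \eqref{g} the remaining $y$ make a negligible contribution to $\int g_{\kappa,\delta}(y)T_\kappa(\bL-y)\,dy$. So \eqref{conv} provides numbers $b_j(\delta)\ll_j\delta^{-C}$ such that
\begin{equation}\label{smoothexp}
\frac{\cN_\delta(L\one)}{Me^{3L/2}L^{3/4}}=\sum_{j<J}b_j(\delta)z^j+O_J(\delta^{-C}z^J)
\end{equation}
for all $J$ and all $L\ge\frac12$.

To remove the smoothing we use the equivalence of norms on polynomials of degree less than $J$: if such a polynomial is $O(E)$ on $(0,z_0]$, then its $j$th coefficient is $O_J(Ez_0^{-j})$. Given $j$, take $J>4j(C+1)$ and $z_0=\delta^{(C+1)/J}$. Then $z_0^{-j}\le\delta^{-1/4}$, and $\delta^{-C}z^J\le\delta$ for $z\le z_0$.

The left side of \eqref{smoothexp} is $O(1)$, by \eqref{sandwich} and the case $\delta=\frac12$. Hence $b_j(\delta)\ll_j\delta^{-1/4}$ for every $j$. Replacing $L\geq1$ by $L-\delta$ multiplies $e^{3L/2}L^{(3-j)/4}$ by $1+O_j(\delta)$. So \eqref{sandwich} gives
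\begin{equation}\label{sharpexp}
\frac{\cN(L\one)}{Me^{3L/2}L^{3/4}}=\sum_{j<J}b_j(\delta)z^j+O_J(\delta^{\frac12}+\delta^{-C}z^J)
\end{equation}
for all $J$. The left side is now independent of $\delta$. Comparing $\delta$ with $\delta'\in[\delta/2,\delta]$ and arguing as before, we get $b_j(\delta)-b_j(\delta')\ll_j\delta^{1/4}$. Thus $b_j(\delta)=b_j+O_j(\delta^{1/4})$ for some $b_j\ll_j1$.

Finally, given $J_0$, apply \eqref{sharpexp} with $L=\log B$, $\delta=\frac12z^{4J_0}$ and $J=(4C+1)J_0$. Its right side becomes $\sum_{j<J_0}b_jz^j+O_{J_0}(z^{J_0})$. This is the required expansion, with $c_j=Mb_j$. By the uniqueness of asymptotic expansions the $c_j$ are real and independent of $\ve$. From \eqref{g} and Proposition~\ref{structure} we obtain
\[
c_0=8G_{\kappa^*}(0)T_{\kappa^*}(\one)>0,\qquad c_1=\frac8{\Gamma(3/2)}\sum_\kappa G_\kappa(0)>0,
\]
where the last sum is over the permutations of $(\frac12,0,0)$. The same argument applies to the series in Proposition~\ref{structure}(iii), and gives the assertion about special surfaces. This completes the proof of Theorem~\ref{Th1}.

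\begin{remark}\label{constant}
Exactly $4\#(\cC/\cC^2)$ triples of characters in \eqref{main} contribute to $G_{\kappa^*}(0)$. Hence
\[
c_0=T_{\kappa^*}(\one)\sum_\tau\frac{4\#(\cC/\cC^2)}{(\#\cC)^3|\fb_1\fb_2\fb_3|^{1/2}}\lim_{w\to0^+}w^{\frac{15}4}\prod_{\fp\notin S}\Big(1+\frac{3+3\rho_1(\fp)}{|\fp|^{1+w}}\Big),
\]
which is a convergent sum of positive terms. The proof of Lemma~\ref{spline} gives
\[
T_{\kappa^*}(\one)=\frac1{\Gamma(5/4)^3}\Big(2^{-\frac34}+\frac34\int_{1/2}^1(1-t)^{\frac12}t^{-\frac34}dt\Big).
\]
\end{remark}

\section{Proof of Theorem~\ref{Th2}}\label{P2}

We work in Case 2, with $L=\log B$. Every failure is a candidate, so it occurs in \eqref{Z}. We have $T_\kappa(y)\ll(1+\|y\|)^{3/4}$ for all $\kappa$. Therefore \eqref{sandwich}, \eqref{conv} and \eqref{g} give
\[
N_{\Br}(B;n)\le\cN_{1/2}(L\one)\ll MB^{\frac32}\int_{\RR^3}\frac{(L+\|y\|)^{3/4}}{(1+\|y\|)^{5}}\,dy\ll|\fn_0|^{-\frac12+\ve}B^{\frac32}L^{\frac34}.
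\]
None of the implied constants in \S\S\ref{CS}--\ref{P1} depends on $n$, so this proves Theorem~\ref{Th2}.

\section{Proof of Theorem~\ref{Th3}}\label{P3}

The function $W$ is positive, continuous and non-decreasing. Rescaling all six variables by $r$ shows that $r^{-3/2}W(r)$ has a positive limit as $r\to0$. Rescaling $t_{12},t_{13},t_{23}$ shows that $r^{-3/4}W(r)$ has a positive limit as $r\to\infty$. Hence $W(r)\asymp\min\{r^{3/2},r^{3/4}\}$, and $\log W(e^x)$ is uniformly continuous on $\RR$.

We work in Case 3. Put $\ell=\log N$, $L=\log B$, $m=\min\{\ell,L\}\geq1$ and $\bL=(\ell,L,L,L)$. Let
\[
\Omega=\ell\,W(L/\ell)\asymp L^{\frac34}m^{\frac34}\ell^{-\frac12}.
\]
Write $\kappa'=\kappa_{12}+\kappa_{13}+\kappa_{23}$ and $\kappa''=\kappa_{01}+\kappa_{02}+\kappa_{03}$. We claim that for large $A$
\begin{equation}\label{upper}
\int(1+\|\bL-y\|)^{-A}d\Lambda_\kappa(y)\ll L^{\kappa'}m^{\kappa''}\ell^{\kappa_0-1}.
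\end{equation}
The sums $t'=t_{12}+t_{13}+t_{23}$ and $t''=t_{01}+t_{02}+t_{03}$ carry the measures $\lambda_{\kappa'}$ and $\lambda_{\kappa''}$. After integrating over $t_1,t_2,t_3$, the integrand is
\[
\ll(1+(t'-3L)_+)^{-5}(1+(t''-3L)_+)^{-5}(1+|\ell-t_0-t''|)^{-5},
\]
where $x_+=\max\{x,0\}$. The integral over $t'$ is $O(L^{\kappa'})$. We also have
\[
\int(1+|x-t|)^{-5}d\lambda_\alpha(t)\ll(1+x_+)^{\alpha-1}\qquad(0\le\alpha\le\tfrac54).
\]
If $\ell\le8L$, we drop the middle factor and apply this to $t_0+t''$, which carries the measure $\lambda_{\kappa_0+\kappa''}$. If $\ell>8L$, we apply it to $t_0$. The range $t''\le\ell/2$ then gives $O(L^{\kappa''}\ell^{\kappa_0-1})$. In the remaining range $t''-3L\ge t''/4$, and we get $O(\ell^{-1})$. This proves \eqref{upper}.

We always have $\kappa',\kappa''\le\frac34$ and $\kappa_0\le\frac12$, with equality throughout only for $\kappa=\kappa^*$. So every other $\kappa$ contributes $O_\delta(\Omega m^{-1/4})$ to the sum in \eqref{conv}. By \eqref{g} and \eqref{upper}, the same bound holds for the part of the $\kappa^*$-integral with $\|\bL-y\|>\sqrt m$.

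The measure $\Lambda_{\kappa^*}$ has a density $T(y)$ which is non-decreasing in $y_1,y_2,y_3$ and satisfies
\[
T(y_0,x,x,x)=\frac{y_0W(x/y_0)}{\Gamma(1/2)\Gamma(1/4)^6}.
\]
By monotonicity and the uniform continuity noted above, $T(y)\sim T(\bL)$ as $m\to\infty$, uniformly for $\|\bL-y\|\le\sqrt m$. For fixed $\delta$, \eqref{conv} and \eqref{g} now give
\[
\cN_\delta(\bL)\sim\tilde\varphi(\delta/2)^4c(k)B^{\frac32}N^{\frac12}\Omega,\qquad c(k)=\frac{16\,G_{\kappa^*}(0)}{\Gamma(1/2)\Gamma(1/4)^6}>0.
\]
The same formula holds for $\cN_\delta(\bL-\delta\one)$ with an extra factor $e^{-2\delta}$. Theorem~\ref{Th3} follows from \eqref{sandwich} on letting $\delta\to0$.

\end{document}
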